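\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathfrak H}
\newcommand{\FF}{\mathfrak F}
\newcommand{\II}{\mathfrak I}
\newcommand{\Aw}{\mathfrak A(w)}
\newcommand{\Ahat}{\widehat{\mathfrak A}}
\newcommand{\Hc}{\mathrm{Hc}}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eo}{\mathring e}
\newcommand{\cu}{\varepsilon}
\newcommand{\bt}{\mathbin{\bar\otimes}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\st}{\mathfrak s}
\newcommand{\en}{\mathfrak r}
\newcommand{\ee}[2]{e\tbinom{#1}{#2}}

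\begin{document}

\title{Ribbon functionals on the Hopf closure of a lattice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hayashi's theorem that the Hopf face algebra
generated by a closable lattice model of vertex or face type is coribbon
over every algebraically closed field of characteristic other than $2$.
The ribbon functional is written down directly on tensor words in the
defining comodule and its dual. The same argument classifies the ribbon
functionals over an arbitrary field.
\end{abstract}

\maketitle

\section{Introduction}

A constant solution $w$ of the Yang--Baxter equation, of vertex or face
type, determines a coquasitriangular (CQT) face algebra $\Aw$ through the
FRT construction \cite{RTF}. When $w$ is closable, one can adjoin an
antipode and obtain the Hopf closure $\Hc(\Aw)$ (\cite{gsg},
\cite{Phung}). Its comodules yield link invariants once a ribbon
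functional has been chosen. Hayashi proved that such a functional always
exists if the ground field is algebraically closed and of characteristic
other than $2$ \cite[Theorem 6.5]{Hayashi}, extending a result of
Reshetikhin \cite{Reshetikhin} on vertex models. He also showed that the
ribbon functionals correspond to the square roots of a certain
automorphism of the defining comodule $U$ \cite[Theorem 6.4]{Hayashi}.

The aim of this paper is to give a simpler proof of these two statements
in their full generality (cf.\ Theorems \ref{class} and \ref{exist}).
Hayashi replaces the ribbon functional by a group-like functional which
implements the square of the antipode. This requires the identities
satisfied by the Drinfeld functionals, a description of the group-like
functionals of $\Aw$, a computation extending them to the Hopf closure,
and a translation back to the ribbon axioms. We need none of these steps.
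We read the product axiom of a ribbon functional as a recursive definition
of its action on tensor words in $U$ and $U^\vee$. The relations of the
Hopf closure only ask that this action commute with crossings, evaluation
and coevaluation. For crossings this is automatic, for evaluation it
prescribes the action on $U^\vee$, and for coevaluation it then follows
from a zigzag identity.

Several ingredients are borrowed. The recursion is the tensor product rule
for objects equipped with an automorphism, used by Kassel and Turaev
\cite{KT} to build new ribbon categories (see also \cite[Section 4]{BT}).
A square root condition on the twist of a generator occurs in the tortile
Yang--Baxter operators of Joyal and Street \cite{JS}, and Mackaay
\cite{Mackaay} treats the related problem of enhancing an $R$-matrix by
means of the tangle category. Lemma \ref{dual} is the face version of the
familiar description of the Hopf closure as a coend (cf.\
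\cite{Schauenburg}, \cite{Phung}, and \cite{Pfeiffer} for weak
bialgebras). The idea of extracting the square root as a polynomial in the
given operator is taken from \cite{Hayashi}. Our contribution is the
direct verification in Section 4, which uses neither a presentation of the
tangle category nor a reconstruction theorem. We take from the literature
only the construction of the CQT Hopf face algebra $\Hc(\Aw)$, which is
needed to state the results, and the basic formalism of its comodules.

Sections 2 and 3 recall this material and restate the ribbon axioms and
the relations of $\Hc(\Aw)$ in terms of comodules. In Section 4 we
construct all functionals which satisfy the ribbon axioms other than
invariance under the antipode. In Section 5 we pick out the invariant ones.

\medskip\noindent
{\it Notation}. We work over a field $\K$ and use Sweedler's notation.
Comodules are finite-dimensional right comodules, and $\Hom$, $\End$,
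$\Aut$ refer to comodule maps. The matrix of a linear map is defined by
$f(q)=\sum_p p\,f^p_q$. The coefficient matrix $T_X$ of an $\HH$-comodule
$X$ is defined by writing the coaction as
$q\mapsto\sum_p p\otimes(T_X)^p_q$. The convolution algebra $\HH^*$ acts
on $X$ by $\pi_X(\phi)=\phi(T_X)$. Thus a linear map $f:X\to Y$ is a
comodule map if and only if $fT_X=T_Yf$, that is, if and only if it
commutes with $\HH^*$.

\section{Face algebras and comodules}

Let $\Lambda$ be a finite nonempty set. A {\it $\Lambda$-face algebra} is
an algebra and coalgebra $\HH$ with two mutually commuting complete
families of orthogonal idempotents $e_i$, $\eo_i$ $(i\in\Lambda)$, such
that $\Delta$ is multiplicative and
\[
 \Delta(\eo_ie_j)=\sum_k\eo_ie_k\otimes\eo_ke_j,\quad
 \cu(\eo_ie_j)=\delta_{ij},\quad
 \cu(aa')=\sum_k\cu(ae_k)\cu(\eo_ka').
\]
It is {\it Hopf} if there is a linear map $S$ with
$\sum S(a_{(1)})a_{(2)}S(a_{(3)})=S(a)$ and
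\[
 \sum S(a_{(1)})a_{(2)}=\sum_k\cu(ae_k)e_k,\qquad
 \sum a_{(1)}S(a_{(2)})=\sum_k\cu(e_ka)\eo_k .
\]
Such a map is an anti-homomorphism of algebras and of coalgebras. Let $m$
denote the product. A {\it CQT structure} is a pair
$\R^\pm\in(\HH\otimes\HH)^*$ such that
\begin{gather*}
 \R^-\R^+=m^*(\cu),\quad \R^+\R^-=(m^{\mathrm{op}})^*(\cu),\quad
 \R^\pm\R^\mp\R^\pm=\R^\pm,\\
 \R^+m^*(\phi)\R^-=(m^{\mathrm{op}})^*(\phi)\quad(\phi\in\HH^*),\\
 (m\otimes1)^*\R^+=\R^+_{13}\R^+_{23},\qquad
 (1\otimes m)^*\R^+=\R^+_{13}\R^+_{12}.
\end{gather*}
Let $\HH$ be a CQT Hopf face algebra. A {\it balancing functional} is an
invertible central element $\V$ of $\HH^*$ such that
\begin{equation}\label{axiom}
 m^*(\V)=\R^-\R^-_{21}(\V\otimes\V).
\end{equation}
It is a {\it ribbon functional} if moreover $S^*(\V)=\V$.

The $\HH$-comodules form a braided monoidal category with left duals, as
follows (cf.\ \cite{fa}, \cite{gsg}, \cite[Section 2]{Pfeiffer}). Each
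comodule has a grading $X=\bigoplus_{i,j\in\Lambda}X(i,j)$, which comodule
maps preserve. We use homogeneous bases and write $\st(p)=i$, $\en(p)=j$
for $p\in X(i,j)$. The monoidal product, written $XY$ for objects and
$\bt$ for maps, is
\[
 XY=\bigoplus_{i,j,k}X(i,k)\otimes Y(k,j),\qquad
 (T_{XY})^{pr}_{qs}=(T_X)^p_q\,(T_Y)^r_s .
\]
The last product is zero unless both $p\otimes r$ and $q\otimes s$ lie in
$XY$. The unit object is $\one=\K\Lambda$, with $(T_\one)^i_j=\eo_ie_j$.
If a bar denotes the projection $X\otimes Y\to XY$, the braiding is given by
\begin{equation}\label{braiding}
\begin{split}
 c_{X,Y}(\overline{x\otimes y})
   &=\sum y_{(0)}\otimes x_{(0)}\,\R^+(x_{(1)},y_{(1)}),\\
 c_{X,Y}^{-1}(\overline{y\otimes x})
   &=\sum x_{(0)}\otimes y_{(0)}\,\R^-(x_{(1)},y_{(1)}).
\end{split}
\end{equation}
The dual $X^\vee$ is the dual space, with dual basis
$\tilde p\in X^\vee(\en(p),\st(p))$. Its coaction and the maps
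$d_X:X^\vee X\to\one$ and $b_X:\one\to XX^\vee$ are given by
\begin{equation}\label{duality}
 (T_{X^\vee})^{\tilde p}_{\tilde q}=S\bigl((T_X)^q_p\bigr),\quad
 d_X(\tilde p\otimes q)=\delta_{pq}\,\en(p),\quad
 b_X(i)=\sum_{\st(p)=i}p\otimes\tilde p .
\end{equation}

We use the elementary rules valid in any such category (cf.\
\cite[Chapters XIII, XIV]{Kassel}). The map $f\mapsto d_X(1\bt f)$ is a
bijection $\End(X)\to\Hom(X^\vee X,\one)$. Transposition is a bijection
$\End(X)\to\End(X^\vee)$, and $d_X(f^\vee\bt1)=d_X(1\bt f)$. The zigzag
identity $(1\bt d_X)(b_X\bt1)=1$ characterizes $b_X$. Finally,
$(XY)^\vee=Y^\vee X^\vee$ and $(c_{X,Y})^\vee=c_{X^\vee,Y^\vee}$.

Put $\mu_{X,Y}=(c_{Y,X}c_{X,Y})^{-1}$. This automorphism of $XY$ is natural
in $X$ and $Y$, and is the identity if either of them is $\one$. For any
three comodules,
\begin{equation}\label{cocycle}
 \mu_{XY,L}(\mu_{X,Y}\bt1)=\mu_{X,YL}(1\bt\mu_{Y,L}).
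\end{equation}
Indeed, the inverses of the two sides are the braids $s_1^2s_2s_1^2s_2$ and
$s_2^2s_1s_2^2s_1$, and the braid relation turns both into $(s_1s_2s_1)^2$.

\begin{lem}\label{test}
Let $\mathcal F$ be a family of comodules whose coefficients span $\HH$.
An invertible $\V\in\HH^*$ is a balancing functional if and only if the
operators $v_X=\pi_X(\V)$ satisfy, for all $X,Y\in\mathcal F$,
\begin{equation}\label{rule}
 v_X\in\End(X),\qquad v_{XY}=\mu_{X,Y}(v_X\bt v_Y).
\end{equation}
\end{lem}

\begin{proof}
The algebra $\HH^*$ acts faithfully on the family $\mathcal F$, so the
first condition says that $\V$ is central. Suppose that it holds. By the
formulas for $T_{XY}$ and $c^{-1}$, the two sides of \eqref{axiom} act on
$X\otimes Y$ as the projection to $XY$ followed by $v_{XY}$ and by
$\mu_{X,Y}(v_X\bt v_Y)$ respectively. The lemma follows, since
$(\HH\otimes\HH)^*$ acts faithfully on the family of these spaces.
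\end{proof}

In particular, a balancing functional satisfies \eqref{rule} for all
comodules.

\section{Lattice models and the Hopf closure}

Let $\G$ be a finite oriented graph with vertex set $\Lambda$, and let
$\G^n$ be the set of its paths of length $n$. A path $p$ has source
$\st(p)$, range $\en(p)$ and a formal reverse $\tilde p$. A {\it
star-triangular face model} is an invertible operator $w$ on $\K\G^2$ which
preserves sources and ranges and satisfies $w_1w_2w_1=w_2w_1w_2$ on
$\K\G^3$. It is {\it closable} if the two maps
$\tilde pq\mapsto\sum_{r,s}(w^{\pm1})^{pr}_{qs}\,r\tilde s$, where
$p,q,r,s$ are edges, are bijections from the span of the paths $\tilde pq$
to that of the paths $r\tilde s$. Vertex models are the case
$\#\Lambda=1$. We fix a closable $w$ and recall the construction of
\cite{gsg}, in the conventions of \cite[Sections 2--4]{Hayashi}.

Consider the algebra with basis $\ee pq$ $(p,q\in\G^n,\ n\ge0)$ and product
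\begin{equation}\label{product}
 \ee pq\,\ee rs=\ee{pr}{qs},
\end{equation}
where the right side is zero unless $pr$ and $qs$ are paths. The face
algebra $\Aw$ is its quotient by the relations
\begin{equation}\label{frt}
 \sum_r w^p_r\,\ee rq=\sum_r\ee pr\,w^r_q\qquad(p,q\in\G^2),
\end{equation}
with $\eo_ie_j=\ee ij$, $\Delta\ee pq=\sum_r\ee pr\otimes\ee rq$ and
$\cu\bigl(\ee pq\bigr)=\delta_{pq}$. Let $\sigma(\Aw)$ be a copy of $\Aw$
with the opposite product and coproduct, and identify $\sigma(\eo_ie_j)$
with $\eo_je_i$. The tensor product $\Ahat$ of $\Aw$ and $\sigma(\Aw)$ over
the span of these idempotents is an algebra, in which the two factors keep
their products and
\begin{equation}\label{cross}
 \sigma(a)a'=\sum\R^-(a_{(1)},a'_{(3)})\,\Q^+(a_{(3)},a'_{(1)})\,
 a'_{(2)}\sigma(a_{(2)}).
\end{equation}
Here $\R^-$ and $\Q^+$ are the inverse braiding and a Lyubashenko form of
$\Aw$. The {\it Hopf closure} $\HH=\Hc(\Aw)$ is the quotient of $\Ahat$ by
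the relations
\begin{equation}\label{antipode}
 \sum_r\sigma\bigl(\ee pr\bigr)\ee rq=\delta_{pq}\,e_{\en(p)},\qquad
 \sum_r\ee pr\,\sigma\bigl(\ee rq\bigr)=\delta_{pq}\,\eo_{\st(p)}
\end{equation}
for $p,q\in\G^n$, $n\ge0$. It is a CQT Hopf face algebra, and for
$a,a'\in\Aw$ we have
\begin{equation}\label{forms}
 \sigma(a)=S(a),\quad \R^-(a,a')=\R^+(S(a),a'),\quad
 \Q^+(a,a')=\R^-(S(a),a'),
\end{equation}
the right sides being computed in $\HH$. The space $U=\K\G^1$ is an
$\HH$-comodule with $(T_U)^p_q=\ee pq$ and $c_{U,U}=w$. We write $b=b_U$
and $d=d_U$.

A {\it word} is a finite sequence of the letters $U$ and $U^\vee$. It
stands for the corresponding product of comodules, the empty word standing
for $\one$. A basis of a word $X$ is given by the paths of type $X$, which
traverse an edge forwards for each $U$ and backwards for each $U^\vee$. A
{\it tangle map} is a map between words obtained from identities, braidings
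$c_{X,Y}$, $b$ and $d$ by composition and $\bt$.

\begin{lem}\label{dual}
The coefficients of the words span $\HH$. The map
$\phi\mapsto(\pi_X(\phi))_X$ is an isomorphism from $\HH^*$ onto the
algebra of those families of linear operators $v_X:X\to X$, indexed by
words, which satisfy $fv_X=v_Yf$ for every tangle map $f:X\to Y$.
\end{lem}

\begin{proof}
Let $\FF$ be the algebra with product \eqref{product} and basis $\ee pq$,
where $p$ and $q$ are now any two paths of the same type. Let $E_X$ be the
matrix of the basis elements of type $X$. Let $\II$ be the span of the
entries of the matrices
\[
 D(f)=fE_X-E_Yf\qquad(f:X\to Y\text{ a tangle map}).
\]
Multiplying an entry of $D(f)$ by a basis element gives zero or an entry of
$D(f\bt1)$ or $D(1\bt f)$, so $\II$ is an ideal. The families in the
statement are exactly the families $(\phi(E_X))_X$ with
$\phi\in(\FF/\II)^*$. It therefore suffices to show that the algebra map
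$\FF\to\HH$, $E_X\mapsto T_X$, is onto with kernel $\II$. It kills $\II$
because tangle maps are comodule maps.

Put $\sigma\bigl(\ee pq\bigr)=\ee{\tilde q}{\tilde p}$ in $\FF$. Let $\FF'$
be the quotient of $\FF$ by the relations \eqref{frt}, their images under
$\sigma$, and the relations \eqref{cross} with $a,a'$ entries of $E_U$. The
last relations move every $\sigma$ to the right, so multiplication gives a
linear surjection $\Ahat\to\FF'$. Its composite with the evident algebra
map $\FF'\to\Ahat$ is the identity, so $\FF'\cong\Ahat$. Thus $\HH$ is the
quotient of $\FF$ by these three sets of relations and \eqref{antipode}.
We check that all of them lie in $\II$.

The relations \eqref{frt} are the entries of $D(c_{U,U})$. Their images
under $\sigma$ are, up to sign, the entries of
$D(w^\vee)=D(c_{U^\vee,U^\vee})$. By \eqref{forms} and \eqref{braiding},
the relation \eqref{cross} for $a=\ee qp$ and $a'=\ee rs$ reads
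\[
 \ee{\tilde pr}{\tilde qs}=\sum_{p',q',r',s'}
 (c^{-1})^{\tilde pr}_{r'\tilde p'}\;
 \ee{r'\tilde p'}{s'\tilde q'}\;
 c^{s'\tilde q'}_{\tilde qs},\qquad c=c_{U^\vee,U},
\]
and so is an entry of $c^{-1}D(c)$. Finally, let $X=U^n$. The maps $d_X$
and $b_X$ are nested copies of $d$ and $b$, hence tangle maps, and
\eqref{duality} gives
\begin{align*}
 D(d_X)^i_{\tilde pq}
  &=\sum_{\en(r)=i}\sigma\bigl(\ee pr\bigr)\ee rq
    -\delta_{pq}\,\eo_ie_{\en(p)},\\
 -D(b_X)^{p\tilde q}_i
  &=\sum_{\st(r)=i}\ee pr\,\sigma\bigl(\ee rq\bigr)
    -\delta_{pq}\,\eo_{\st(p)}e_i .
\end{align*}
Summing over $i$ yields \eqref{antipode}. In each case, a relation whose
row or column index fails to be a path reads $0=0$ in $\FF$.
\end{proof}

\section{Balancing functionals}

Write $\mu=\mu_{U^\vee,U}$, and define $Z\in\End(U)$ by
\begin{equation}\label{Zdef}
 d\mu^{-1}=d(1\bt Z).
\end{equation}
This operator is invertible. Indeed, if $d\mu=d(1\bt Z')$, the naturality
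of $\mu$ gives $d=d(1\bt Z)\mu=d\mu(1\bt Z)=d(1\bt Z'Z)$, whence $Z'Z=1$.
For $V,W\in\End(U)$, naturality also gives
$d\mu(W^\vee\bt V)=d(1\bt WV)\mu$. Therefore
\begin{equation}\label{key}
 d\mu(W^\vee\bt V)=d\iff WV=Z.
\end{equation}

\begin{prop}\label{balance}
For every $V\in\Aut(U)$ there is exactly one balancing functional $\V$ on
$\Hc(\Aw)$ with $\pi_U(\V)=V$. It satisfies
$\pi_{U^\vee}(\V)=(ZV^{-1})^\vee$.
\end{prop}

\begin{proof}
Let $\V$ be such a functional, and put $v_X=\pi_X(\V)$. By \eqref{rule} we
have $v_\one=v_\one^2$, so $v_\one=1$. Since $d$ is a comodule map,
$dv_{U^\vee U}=d$. Hence \eqref{rule} and \eqref{key} force
\begin{equation}\label{recursion}
 v_\one=1,\quad v_U=V,\quad v_{U^\vee}=(ZV^{-1})^\vee,\quad
 v_{XL}=\mu_{X,L}(v_X\bt v_L)
\end{equation}
for each word $X$ and letter $L$. By Lemma \ref{dual}, this determines $\V$.

Conversely, use \eqref{recursion} to define comodule automorphisms $v_X$ of
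all words. By \eqref{cocycle} and induction on the length of $Y$, they
satisfy \eqref{rule} for all words $X$ and $Y$. Call a comodule map
$f:X\to Y$ between words {\it compatible} if $fv_X=v_Yf$. Compatible maps
include the identities and are closed under composition. They are closed
under $\bt$ by \eqref{rule} and the naturality of $\mu$.

The braidings are compatible because $c$ is natural and
$c_{X,Y}\mu_{X,Y}=\mu_{Y,X}c_{X,Y}$. The map $d$ is compatible by
\eqref{key}. To treat $b$, put $b'=v_{UU^\vee}b$. Using in turn the zigzag
identity, the compatibility of $1\bt d$, the rule \eqref{rule}, and the
naturality of $\mu$ together with $\mu_{\one,U}=1$, we get
\begin{align*}
 V&=V(1\bt d)(b\bt1)=(1\bt d)\,v_{UU^\vee U}\,(b\bt1)\\
  &=(1\bt d)\,\mu_{UU^\vee,U}\,(b'\bt V)=(1\bt d)(b'\bt1)\,V .
\end{align*}
Thus $b'$ also satisfies the zigzag identity. So $b'=b$, which says that
$b$ is compatible.

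It follows that every tangle map commutes with the family $(v_X)$, and
hence with its inverse. Lemma \ref{dual} provides an invertible
$\V\in\HH^*$ with $\pi_X(\V)=v_X$ for all words $X$, and Lemma \ref{test}
shows that $\V$ is a balancing functional.
\end{proof}

\section{Classification and existence of ribbon functionals}

\begin{thm}[cf.\ {\cite[Theorem 6.4]{Hayashi}}]\label{class}
Let $(\G,w)$ be a closable star-triangular face model over any field. Then
$\pi_U$ is a bijection from the set of ribbon functionals on $\Hc(\Aw)$
onto
\[
 \{V\in\Aut(U)\mid V^2=Z\}.
\]
\end{thm}

\begin{proof}
Let $\V$ be the balancing functional attached to $V\in\Aut(U)$. The
functional $S^*(\V)$ is invertible. By \eqref{duality}, its action $v'_X$
on a comodule $X$ has transpose $v_{X^\vee}=\pi_{X^\vee}(\V)$, so $v'_X$ is
a comodule map. Since $(\mu_{X,Y})^\vee=\mu_{Y^\vee,X^\vee}$, the rule
\eqref{rule} for $v_{Y^\vee X^\vee}$ is the transpose of
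\[
 v'_{XY}=(v'_X\bt v'_Y)\mu_{X,Y}=\mu_{X,Y}(v'_X\bt v'_Y).
\]
So $S^*(\V)$ is again a balancing functional. By Proposition \ref{balance}
we have $v'_U=ZV^{-1}$, and by the uniqueness asserted there,
$S^*(\V)=\V$ if and only if $ZV^{-1}=V$.
\end{proof}

\begin{thm}[{\cite[Theorem 6.5]{Hayashi}}, cf.\ \cite{Reshetikhin}]
\label{exist}
Let $\K$ be algebraically closed and of characteristic other than $2$.
Then $\Hc(\Aw)$ admits a ribbon functional for every closable
star-triangular face model $(\G,w)$ over $\K$.
\end{thm}

\begin{proof}
By Theorem \ref{class}, it is enough to find a square root of $Z$ in the
subalgebra $\K[Z]$ of $\End(U)$. This subalgebra is a product of algebras
$\K[x]/(x-\lambda)^n$ with $\lambda\ne0$, and $Z$ corresponds to $x$. In
each factor, start from $y=\sqrt\lambda$, so that $y^2-x$ is nilpotent.
Whenever $y^2-x$ is nilpotent, $y$ is a unit, and replacing $y$ by
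$(y+x/y)/2$ replaces $y^2-x$ by $(y^2-x)^2/(4y^2)$. After finitely many
steps, $y^2=x$.
\end{proof}

Proposition \ref{balance} also gives the number of ribbon functionals. For
irreducible $U$ the following count is contained in
\cite[Theorem 6.6]{Hayashi}.

\begin{cor}
Under the hypotheses of Theorem \ref{exist}, if $U$ is a direct sum of $k$
indecomposable comodules, then $\Hc(\Aw)$ has exactly $2^k$ ribbon
functionals.
\end{cor}

\begin{proof}
By Proposition \ref{balance}, every unit of $\End(U)$ lies in
$\pi_U(\HH^*)$, and so is central in $\End(U)$. Since $\K$ is infinite, the
units span $\End(U)$. This algebra is therefore commutative, and is a
product of $k$ local algebras. In each factor $Z$ has two distinct square
roots $\pm y$. If $y'$ is any square root, then $(y-y')(y+y')=0$. One of
these two factors is a unit because their sum $2y$ is a unit, so
$y'=\pm y$.
\end{proof}

\noindent
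{\it Remark.} (1) In \cite{Hayashi} the classification is stated with
$\pi_U(\U_1\U_2^{-1})$ in place of $Z$, where
\[
 \U_1(a)=\sum\R^+(a_{(2)},S(a_{(1)})),\qquad
 \U_2(a)=\sum\R^-(S(a_{(1)}),a_{(2)})
\]
are the Drinfeld functionals. The two operators agree. To see this, rewrite
\eqref{Zdef} as $d\,c_{U,U^\vee}=d\,c_{U^\vee,U}^{-1}(Z\bt1)$, apply both
sides to $\overline{q\otimes\tilde p}$, and add up the coordinates in
$\K\Lambda$. By \eqref{braiding} and \eqref{duality}, the result is the
$(p,q)$ entry of $\pi_U(\U_1)=\pi_U(\U_2)Z$. Finally, $Z$ commutes with
$\pi_U(\U_2)$ because it is a comodule map.

(2) The recursion \eqref{recursion} makes the ribbon functional explicit.
On $\K\G^n$ it acts as $(w_1\cdots w_{n-1})^{-n}\,(V\bt\cdots\bt V)$. The
operators $\pi_X(\V^{-1})$ make the comodules of $\Hc(\Aw)$ a ribbon
category, so \cite{Turaev} provides invariants of framed links colored by
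these comodules, as noted in \cite{Hayashi}.

\begin{thebibliography}{99}

\bibitem{BT} D. Bulacu and B. Torrecillas,
{\it On sovereign, balanced and ribbon quasi-Hopf algebras},
arXiv:1811.11628.

\bibitem{fa} T. Hayashi,
{\it Face algebras I. A generalization of quantum group theory},
J. Math. Soc. Japan {\bf 50} (1998), 293--315.

\bibitem{gsg} T. Hayashi,
{\it Quantum groups and quantum semigroups},
J. Algebra {\bf 204} (1998), 225--254.

\bibitem{Hayashi} T. Hayashi,
{\it Coribbon Hopf (face) algebras generated by lattice models},
arXiv:math/9904081.

\bibitem{JS} A. Joyal and R. Street,
{\it Tortile Yang--Baxter operators in tensor categories},
J. Pure Appl. Algebra {\bf 71} (1991), 43--51.

\bibitem{Kassel} C. Kassel,
{\it Quantum groups}, Graduate Texts in Math. 155, Springer, 1995.

\bibitem{KT} C. Kassel and V. Turaev,
{\it Double construction for monoidal categories},
Acta Math. {\bf 175} (1995), 1--48.

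\bibitem{Mackaay} M. Mackaay,
{\it Enhancing an R-matrix}, arXiv:q-alg/9611026.

\bibitem{Pfeiffer} H. Pfeiffer,
{\it Fusion categories in terms of graphs and relations},
arXiv:0912.0342.

\bibitem{Phung} Phung Ho Hai,
{\it On matrix quantum groups of type $A_n$}, arXiv:q-alg/9708007.

\bibitem{Reshetikhin} N. Reshetikhin,
{\it Quasitriangular Hopf algebras and invariants of links},
Leningrad Math. J. {\bf 1} (1990), 491--513.

\bibitem{RTF} N. Reshetikhin, L. Takhtajan and L. Faddeev,
{\it Quantization of Lie groups and Lie algebras},
Leningrad Math. J. {\bf 1} (1990), 193--225.

\bibitem{Schauenburg} P. Schauenburg,
{\it On coquasitriangular Hopf algebras and the quantum Yang--Baxter
equation}, Algebra Berichte 67, Verlag Reinhard Fischer, 1992.

\bibitem{Turaev} V. Turaev,
{\it Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\end{thebibliography}
\end{document}
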